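\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\cm}{CM}
\DeclareMathOperator{\crr}{cr}

\title{The tropical Cayley-Menger variety in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bernstein and Krone described the tropical Cayley-Menger variety of $n$ points in the plane by pairs of trees, and left higher dimensions open. We show that in every fixed dimension $d\ge3$ it is universal: every subvariety of a torus defined over $\zz$ is a monomial image of a coordinate stratum of a Cayley-Menger variety. It follows that the planar factorization of squared distances has no analogue, that the tropical variety depends on the characteristic, and that testing membership in it is as hard as solving polynomial equations. We then give a tropical sufficient condition for rigidity in $\rr^3$, and show that no characteristic-free family of cones detects all rigid graphs.
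\end{abstract}

\maketitle

The Cayley-Menger variety $\cm_n^d$ records the squared distances among $n$ points in $d$-space. In the plane, a squared distance is a product of two linear forms. Bernstein and Krone \cite{BK} deduced from this that $\trop(\cm_n^2)$ consists of the sums of two ultrametrics, and they obtained a tropical proof of Laman's theorem. They hoped that the method would reach three dimensions, where they found neither a factorization nor a description of the tropical variety \cite[Remark 3.2]{BK}. Our main result explains why. For each fixed $d\ge3$, any system of polynomial equations over $\zz$ can be encoded, with polynomial overhead, by prescribing which squared distances vanish.

This gives a sharp division between $d\le2$ and $d\ge3$. For $d\le2$, the Cayley-Menger variety is parameterized by products of linear forms, its tropicalization is the same over every field, and membership in the tropicalization can be tested in polynomial time. For $d\ge3$ and large $n$, there is no such parameterization, however many parameters and factors are allowed. The tropical varieties distinguish every odd prime characteristic, the membership problem is NP-hard, and no condition on boundedly many points at a time decides membership.

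The interest of $\cm_n^d$ for rigidity theory is that the spanning sets of its algebraic matroid are the graphs that are generically rigid in $\rr^d$. Jackson and Tanigawa \cite{JT} have recently characterized these graphs for $d=3$ by proving Graver's maximality conjecture and applying the rank formula of \cite{CJT}. Their theorem determines the dimensions of the coordinate projections of $\trop(\cm_n^3)$, while ours concerns the fan itself. We do not obtain a second characterization of rigidity. We do extend the sufficient half of the criterion in \cite{BK} to $\rr^3$, and we find an obstruction in characteristic two to extending the necessary half.

Our main theorem belongs to the tradition of Mn\"ev's universality theorem \cite{Mn}, and it uses a variant of von Staudt's constructions. The idea of encoding incidences in a tropical vector with two distinct entries comes from work on tropical Grassmannians \cite{SS} and on Kapranov rank \cite{DSS,KR}. The closest result we know for distances is Cardinal's theorem \cite{Ca} that recognizing intersection graphs of lines in $\rr^3$ is complete for the existential theory of the reals. Under the Klein correspondence, it concerns vanishing distances in a real form of four-dimensional space. To reach dimension three, we adapt the classical construction of a projective plane from a regular line of a generalized quadrangle (see \cite{PT}).

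Section~\ref{sec:prelim} fixes notation and relates the tropical variety to patterns of vanishing distances. Section~\ref{sec:two} establishes two properties of the planar case. In Section~\ref{sec:three} we prove the universality theorem and compare its consequences with these properties. Section~\ref{sec:rigid} treats rigidity in $\rr^3$.

\section{Preliminaries}\label{sec:prelim}

Let $k$ be an algebraically closed field. Until Section~\ref{sec:rigid}, its characteristic is not two. Let $Q$ be a nondegenerate quadratic form on $k^d$; all such forms are equivalent. The \emph{Cayley-Menger variety} over $k$ is
\[
\cm_n^d=\{(Q(p_i-p_j))_{i<j} : p_1,\dots,p_n\in k^d\}\subseteq k^{\binom{[n]}2}.
\]
We write $s_{ij}=s_{ji}$ for its coordinates and put $s_{ii}=0$. It is Zariski closed, being defined by the condition that the matrix $(s_{in}+s_{jn}-s_{ij})_{i,j<n}$ has rank at most $d$. A graph on $[n]$ is \emph{independent} in $\cm_n^d$ if the coordinates indexed by its edges are algebraically independent on $\cm_n^d$. For $k=\cc$ and $n\ge3$, the graphs with $3n-6$ edges that are independent in $\cm_n^3$ are the minimally generically rigid graphs in $\rr^3$ \cite[Lemma 1.1]{BK}.

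Let $K$ be the algebraically closed field of Hahn series in $t$ with coefficients in $k$ and real exponents. We use the max convention, so $\val(t^a)=-a$. The \emph{tropicalization} $\trop(X)$ of a variety $X$ in $k^m$ or $(k^*)^m$ is the set of valuations of those $K$-points of $X$ that have no zero coordinate. Over $\cc$ this agrees with the definition in \cite{BK}. We need the following standard result.

\begin{thm}[{\cite[Sections 2.6 and 3.2]{MS}}]\label{thm:basis}
If $\delta\in\trop(X)$, then for every nonzero polynomial vanishing on $X$, the maximum of $a\cdot\delta$ over its exponent vectors $a$ is attained at least twice. There is a finite set of such polynomials, called a \emph{tropical basis}, for which this condition implies $\delta\in\trop(X)$.
\end{thm}

A vector $\delta\in\rr^{\binom{[n]}2}$ is an \emph{ultrametric} if $\delta_{ij}\le\max\{\delta_{il},\delta_{jl}\}$ for all distinct $i,j,l$. Equivalently, there is a rooted tree on leaf set $[n]$, whose internal nodes have weights increasing strictly toward the root, such that $\delta_{ij}$ is the weight of the most recent common ancestor of $i$ and $j$. This tree is the \emph{topology} of $\delta$, and the leaf sets below its internal nodes are its \emph{clades}. The set $U_n$ of ultrametrics is the set of vectors $(\val(z_i-z_j))_{i<j}$ with $z_1,\dots,z_n\in K$ distinct \cite{AK}. For $C\subseteq[n]$, let $v_C$ be the characteristic vector of $\binom C2$. A family of sets is \emph{laminar} if any two members are nested or disjoint.

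\begin{thm}[{\cite[Theorem 3.1 and Corollary 3.9]{BK}}]\label{thm:BK}
We have $\trop(\cm_n^2)=U_n+U_n$. This set consists of the vectors
\begin{equation}\label{eq:BK}
\delta=c\,v_{[n]}-\sum_{C\in\cals}t_Cv_C,\qquad c\in\rr,\quad t_C>0,
\end{equation}
where $\cals$ is a union of two laminar families of proper subsets of $[n]$ of size at least two.
\end{thm}

The theorem is stated over $\cc$ in \cite{BK}. Taking $Q(z,w)=zw$ shows that it holds over every $k$.

We will use the conformal model of $k^d$. Let $W=ke\oplus kf\oplus k^d$. Give $W$ the nondegenerate symmetric bilinear form in which $e$ and $f$ are orthogonal to $k^d$ and
\[
\ip ee=\ip ff=0,\qquad \ip ef=1,\qquad \ip pq=Q(p-q)-Q(p)-Q(q)\quad(p,q\in k^d).
\]
A vector $u\in W$ is \emph{null} if $u\ne0$ and $\ip uu=0$. The null vectors with $\ip ue=1$ are exactly the vectors $\widehat p=f+p+Q(p)e$ with $p\in k^d$, and
\begin{equation}\label{eq:hat}
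\ip{\widehat p}{\widehat q}=Q(p-q).
\end{equation}

\begin{lemma}\label{lem:conformal}
For any null vectors $u_1,\dots,u_n\in W$, there are $\lambda_i\in k^*$ such that the vector $(\lambda_i\lambda_j\ip{u_i}{u_j})_{i<j}$ lies in $\cm_n^d$.
\end{lemma}
\begin{proof}
The null cone is irreducible and spans $W$, so some null vector is orthogonal to none of the $u_i$. By Witt's theorem we may assume that this vector is $e$. Put $\lambda_i=1/\ip{u_i}e$ and apply \eqref{eq:hat}.
\end{proof}

\begin{defn}
The \emph{null stratum} of a graph $G$ on $[n]$ is
\[
N_G^d=\{s\in\cm_n^d : s_{ij}=0\text{ if and only if }ij\in E(G)\}.
\]
We regard it as a closed subvariety of the torus whose coordinates are the non-edges of $G$. We write $\one_G$ for the characteristic vector of $E(G)$.
\end{defn}

Call $G$ \emph{twin-free} if distinct vertices have distinct closed neighborhoods. In that case, every configuration $p_1,\dots,p_n$ giving a point of $N_G^d$ consists of distinct points.

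\begin{lemma}\label{lem:ray}
If $-\one_G\in\trop(\cm_n^d)$, then $N_G^d\ne\emptyset$. Conversely, if some configuration of distinct points gives a point of $N_G^d$, then $-\one_G\in\trop(\cm_n^d)$.
\end{lemma}
\begin{proof}
Setting $t=0$ in a $K$-point of valuation $-\one_G$ gives a point of $N_G^d$. For the converse, replace $p_i$ by $p_i+tq_i$ with $q_i\in k^d$ generic. The constant term of $s_{ij}$ is unchanged. The coefficient of $t$ is $-\ip{p_i-p_j}{q_i-q_j}$, which is nonzero because $p_i\ne p_j$.
\end{proof}

\section{The tropical Cayley-Menger variety in dimension 2}\label{sec:two}

We first record that the planar description is effective. The argument is an instance of the method of Bandelt and Dress \cite{BD} for recovering a weak hierarchy.

\begin{prop}\label{prop:poly}
Membership of a rational vector in $\trop(\cm_n^2)$ can be decided in polynomial time.
\end{prop}
\begin{proof}
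Suppose that $\delta$ has the form \eqref{eq:BK}. Let $C_{ij}$ be the intersection of the members of $\cals\cup\{[n]\}$ containing $i$ and $j$. We claim that
\begin{equation}\label{eq:Cij}
C_{ij}=\{i,j\}\cup\{l\ne i,j:\ \delta_{il}\le\delta_{ij}\text{ and }\delta_{jl}\le\delta_{ij}\}.
\end{equation}
The inclusion from left to right is immediate from \eqref{eq:BK}. If $l\notin C_{ij}$, then some $C\in\cals$ meets $\{i,j,l\}$ in $\{i,j\}$. Among any three members of $\cals$, two are nested or disjoint, so $\{i,l\}$ and $\{j,l\}$ cannot both occur as such intersections too. After exchanging $i$ and $j$ if necessary, every member containing $i$ and $l$ contains $j$. Then $\delta_{ij}\le\delta_{il}-t_C<\delta_{il}$, which proves the claim.

Every member of $\cals\cup\{[n]\}$ is one of the $C_{ij}$ by \cite[Lemma 3.10]{BK}. The vectors $v_C$ of the distinct sets $C_{ij}$ are linearly independent, since for each of these sets the $ij$ coordinate of $v_C$ is nonzero exactly when $C_{ij}\subseteq C$.

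Given any $\delta$, we therefore compute the sets \eqref{eq:Cij}, and reject unless $\delta$ is a unique linear combination of their vectors. We then accept if the proper subsets have nonpositive coefficients and those with negative coefficients split into two laminar families. The last condition says that a graph is bipartite.
\end{proof}

The second property depends only on the existence of a factorization. Our monomials may have negative exponents and nonzero constant coefficients.

\begin{defn}
A variety $Y\subseteq\cc^m$ is \emph{factorable} if it is the Zariski closure of $\beta(L\cap(\cc^*)^r)$ for some linear space $L\subseteq\cc^r$ and some monomial map $\beta$.
\end{defn}

Thus $\cm_n^1$ is factorable, and so is $\cm_n^2$, by the parameterization $s_{ij}=(z_i-z_j)(w_i-w_j)$ of \cite{BK,CGGKLS}.

\begin{prop}\label{prop:strata}
Let $Y\subseteq\cc^m$ be factorable, and let $N$ be the set of points of $Y$ with a prescribed set of zero coordinates. Then $N$ is a finite union of images, under morphisms, of Zariski open subsets of linear spaces.
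\end{prop}
\begin{proof}
Let $B$ be the exponent matrix of $\beta$. For $\omega\in\rr^r$, let $L_\omega\subseteq\cc^r$ be the linear space of constant terms of the vectors $(t^{\omega_i}x_i)_i$, where $x\in L\otimes K$ and $\val(x)\le\omega$. This is an initial degeneration of $L$, so only finitely many spaces $L_\omega$ occur.

Call $\omega$ admissible if $B\omega$ is negative in the prescribed coordinates and zero in the others. Let $\beta_0$ be obtained from $\beta$ by replacing the prescribed coordinates by zero. If $\omega$ is admissible, then each $y\in L_\omega\cap(\cc^*)^r$ comes from some $x$ of valuation $\omega$, and $\beta_0(y)$ is the constant term of $\beta(x)$. Hence $\beta_0(y)\in N$.

Conversely, every $s\in N$ is a limit along a curve in the image of $\beta$. So $s$ is the constant term of $\beta(x)$ for some $x\in L\otimes K$ with nonzero coordinates and $\val(\beta(x))\le0$. Then $\omega=\val(x)$ is admissible and $s\in\beta_0(L_\omega\cap(\cc^*)^r)$.
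\end{proof}

\section{The tropical Cayley-Menger variety in dimension 3 and higher}\label{sec:three}

The first guess recorded in \cite[Remark 3.2]{BK} is that $\trop(\cm_n^3)=U_n+U_n+U_n$. A dimension count rules this out. Take the three trees on $[5]$ with proper clades $\{12,123,45\}$, $\{23,234,15\}$ and $\{34,134,25\}$. The nine vectors $v_C$ and $v_{[5]}$ are linearly independent, whereas $\cm_5^3$ has dimension nine. This section shows that the difficulty lies much deeper.

For a graph $G$ on $[n]$ and $c>0$, define the open convex cone
\[
D_G(c)=\Big\{\delta\in\rr^{\binom{[n]}2}:\ \delta_{ij}<-c\max_{lm\notin E(G)}|\delta_{lm}|\ \text{ for all }ij\in E(G)\Big\}.
\]
Here is our main theorem. Its proof follows three lemmas.

\begin{thm}\label{thm:main}
Fix $d\ge3$. Given finitely many polynomials in $\zz[x_1,\dots,x_m]$, one can compute in polynomial time a twin-free graph $G$ on $[n]$ and a monomial map $\mu$ in the non-edge coordinates, with exponent matrix $M$, having the following property. Over every algebraically closed field $k$ of characteristic other than two, if $X\subseteq(k^*)^m$ is the zero set of the polynomials, then
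\begin{enumerate}
\item $\mu(N_G^d)=X$,
\item $-\one_G\in\trop(\cm_n^d)$ if and only if $X\ne\emptyset$, and
\item $\trop(X)=M\big(\trop(\cm_n^d)\cap D_G(c)\big)$ for all sufficiently large $c$.
\end{enumerate}
\end{thm}

We pass from equations to point configurations, and from these to null vectors.

\begin{defn}
An \emph{incidence system} consists of a finite nonempty set $P$ of \emph{points}, a finite family of subsets of size at least two called \emph{lines}, and a finite family of ordered triples of distinct points called \emph{triangles}. Every point must belong to a line. A \emph{realization} is an injection of $P$ into a projective space over $k$ under which each line is collinear and no triangle is collinear.
\end{defn}

A realization may have additional collinearities, and different lines may have the same span. The cross-ratio of four distinct collinear points is
\[
\crr(p_1,p_2,p_3,p_4)=\frac{[p_1p_3][p_2p_4]}{[p_1p_4][p_2p_3]},
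\]
where brackets are determinants of homogeneous coordinates on the line. Thus $\crr(\infty,0,1,y)=y$.

The next lemma is a form of von Staudt's construction. Numbers are represented by lines in a pencil, so that two variables can take equal values without forcing two points to coincide.

\begin{lemma}\label{lem:staudt}
From the polynomials one can compute in polynomial time an incidence system and quadruples $R_i,R_i'$ for $1\le i\le m$, each contained in a line, such that over every $k$ the map $(\crr(R_i)/\crr(R_i'))_i$ sends the set of realizations in $\pp^2$ onto $X$.
\end{lemma}
\begin{proof}
The system has a point $o$ and a collection of lines through $o$, called \emph{registers}. Three registers are named $\infty$, $0$ and $1$. Every other point belongs to exactly one of the gadgets below.

A \emph{reading gadget} for a register $y$ consists of four new points, placed on the registers $\infty,0,1,y$. They form a new line, and two of them form a triangle with $o$. The system will contain such a gadget, so the registers $\infty,0,1$ have distinct spans in every realization. Choose affine coordinates $(\xi,\eta)$ in which these spans are the line at infinity, $\xi=0$ and $\xi=1$. Every register then has a \emph{value} in $k\cup\{\infty\}$, namely its $\xi$-coordinate. A reading gadget can be realized exactly when $y\notin\{\infty,0,1\}$, and its cross-ratio is then $y$.

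A \emph{quadrilateral gadget} for three pairs of registers $(A,A')$, $(B,B')$, $(C,C')$ consists of six new points $a,a',b,b',c,c'$, placed on the corresponding registers. It has the lines
\[
\{a,b,c\},\qquad\{a,b',c'\},\qquad\{a',b,c'\},\qquad\{a',b',c\}
\]
and the triangles $(a,b,b')$, $(o,a,b)$, $(o,a,b')$, $(o,a',b)$, $(o,a',b')$. Two points from different pairs lie on a line that misses $o$, so registers from different pairs have different values. We use two cases.

{\bf Case 1}: $C=C'=\infty$. Then $a,b,a',b'$ is a parallelogram, so $A+A'=B+B'$. Conversely, suppose that finite values satisfy this equation and $\{A,A'\}\cap\{B,B'\}=\emptyset$. Choose $a,b,b'$ generically on their registers, put $a'=b+b'-a$, and let $c,c'$ be the directions of $ab$ and $ab'$. This realizes the gadget.

{\bf Case 2}: $C=0$ and $C'=\infty$. Then $A,A',B,B'\in k^*$. The homothety $h$ with center $c$ and ratio $B/A$ sends $a$ to $b$. It sends the line $ab'$ to the parallel line $ba'$, and it preserves the line through $c,b',a'$. The lines $ab'$ and $cb'$ are distinct because $(a,b,b')$ is a triangle. Hence $h(b')=a'$, and $AA'=BB'$. Conversely, suppose that values in $k^*$ satisfy this equation and $\{A,A'\}\cap\{B,B'\}=\emptyset$. Choose $c,a,b'$ generically on their registers, put $b=h(a)$ and $a'=h(b')$, and let $c'$ be the direction of $ab'$. This realizes the gadget.

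Once the values are fixed, gadgets that can be realized separately can be realized together. Indeed, a generic map $(\xi,\eta)\mapsto(\xi,\eta+\lambda\xi+\lambda')$ preserves each line through $o$ and moves each point other than $o$ to a generic point of its line. Applying independent such maps to the gadgets makes all points distinct.

We now express arithmetic. To impose $y+y'=y''$, take new registers $g,g'$ and use Case 1 to impose
\[
y+y'=g+g',\qquad y''+0=g+g'.
\]
For any solution in $k$, a generic $g$ meets the disjointness conditions. Similarly, the equations $yy'=gg'$ and $y''\cdot1=gg'$ from Case 2 impose exactly the condition $yy'=y''\ne0$. To impose $yy'=y''$ without excluding zero, take new registers $u,v,u',v'$ and impose
\[
y+v=u,\qquad y'+v'=u',\qquad y''+uv'+vu'=uu'+vv'.
\]
This takes a bounded number of additions and four products, and these products are nonzero for generic $v,v'$.

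Give each $x_i$ a register. By repeated doubling and squaring, the given equations can be written with polynomially many additions and multiplications. Finally, take new registers $y_i,y_i'$, impose $x_iy_i'=y_i\ne0$, and let $R_i,R_i'$ be reading gadgets for $y_i,y_i'$. In every realization, $x_i=\crr(R_i)/\crr(R_i')$ and $x\in X$. Conversely, every $x\in X$ extends to a realization when the free registers are chosen generically.
\end{proof}

\begin{defn}\label{defn:graph}
The \emph{flag graph} $G$ of an incidence system in dimension $d$ is constructed as follows. Its vertices include the points $p\in P$ and the \emph{flags} $(p,S)$, where $S$ is a line or triangle containing $p$. The following sets are cliques, called \emph{principal}:
\begin{enumerate}
\item the set $P$,
\item for each point $p$, the set consisting of $p$ and all flags $(p,S)$, and
\item for each line $\ell$, the set of all flags $(p,\ell)$.
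\end{enumerate}
For each triangle $T=(p,q,r)$, the flag $(p,T)$ is adjacent to $(q,T)$ and $(r,T)$. If $d\ge4$, each principal clique $C$ also receives a \emph{frame} of $d-2$ new vertices, partitioned into blocks of size two or three. A vertex of this frame is adjacent to all of $C$ and to the vertices in the other blocks of the same frame. There are no other edges.
\end{defn}

The flag graph is twin-free. It suffices to check adjacent pairs. Two points are distinguished by a flag at one of them, and $p$ is distinguished from $(p,S)$ by any other point. The flags $(p,S)$ and $(p,S')$ are distinguished by a neighbor $(q,S)$ of the first, and $(p,S)$ is distinguished from $(q,S)$ by $p$. A frame vertex is distinguished from each of its neighbors by another vertex of its block.

A \emph{null representation} of $G$ assigns a null vector $u_i\in W$ to each vertex, so that distinct vertices have orthogonal vectors exactly when they are adjacent. Write $s_{ij}=\ip{u_i}{u_j}$. For a quadruple $R=(p_1,p_2,p_3,p_4)$ in a line $\ell$, put
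\[
\mu_R=\frac{s_{p_1,(p_3,\ell)}\;s_{p_2,(p_4,\ell)}}{s_{p_1,(p_4,\ell)}\;s_{p_2,(p_3,\ell)}}.
\]
This is a monomial in non-edge coordinates, and it is unchanged when the vectors are rescaled.

\begin{lemma}\label{lem:down}
Every null representation of the flag graph gives a realization of the incidence system in $\pp^2$ such that $\crr(R)=\mu_R$ for every quadruple $R$ in a line.
\end{lemma}
\begin{proof}
We first show that the vectors of a principal clique span a space of dimension at most two. Their span is totally isotropic. If $d=3$, the claim follows from $\dim W=5$. If $d\ge4$, the Gram matrix of the frame is block diagonal. Each block has size two or three, zero diagonal, and nonzero entries elsewhere, so it is nonsingular. The clique therefore lies in the orthogonal complement of a nondegenerate space of dimension $d-2$. This complement is nondegenerate of dimension four, and the claim follows again.

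Let $L$ be the span of the vectors $u_p$ with $p\in P$. The vector of a flag at $p$ is orthogonal to $u_p$ and to no $u_q$ with $q\ne p$. So it lies outside $L$, and any two of the $u_p$ form a basis of $L$. By the first paragraph, all flags at $p$ define the same point
\[
\rho(p)\in\pp(W/L).
\]
The functional $\ip{u_p}{\cdot}$ is defined on $W/L$. It vanishes at $\rho(p)$ and at no $\rho(q)$ with $q\ne p$, so $\rho$ is injective. The image of each line is collinear, again by the first paragraph.

Let $T=(p,q,r)$ be a triangle, with flag vectors $f_p,f_q,f_r$. If its image were collinear, we could write
\[
f_r=a\,u_p+b\,u_q+a'f_p+b'f_q.
\]
Among the four vectors on the right, the only nonzero products are $\ip{u_p}{f_q}$ and $\ip{u_q}{f_p}$. From $\ip{f_r}{f_p}=0$ we get $b=0$, and from $\ip{f_r}{u_p}\ne0$ we get $b'\ne0$. Now $0=\ip{f_r}{f_r}=2ab'\ip{u_p}{f_q}$ gives $a=0$. But then $\ip{f_r}{f_q}=0$, although these two flags are not adjacent. Hence $\rho$ is a realization.

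On the image of a line $\ell$, use the flag vectors as homogeneous coordinates. For $p\in\ell$, the functional $\ip{u_p}{\cdot}$ is a nonzero multiple of $[p\;\cdot\,]$. The multiples cancel in $\mu_R$, so $\mu_R=\crr(R)$. A generic projection from $\pp(W/L)=\pp^{d-1}$ to $\pp^2$ preserves all these properties.
\end{proof}

\begin{lemma}\label{lem:up}
Every realization of the incidence system in $\pp^2$ gives a null representation of the flag graph such that $\mu_R=\crr(R)$ for every quadruple $R$ in a line.
\end{lemma}
\begin{proof}
Choose affine coordinates in which every point $p$ is finite, say $p=(z_p,x_p)$, and the $z_p$ are distinct. Work in a three-dimensional subspace of $k^d$ on which $Q(z,x,w)=x^2-zw$. Put
\[
u_p=(0,0,1)-z_pe\in W.
\]
These vectors are null and pairwise orthogonal, and $\ip{u_p}{\widehat y}=z-z_p$ for $y=(z,x,w)$.

To a flag $(p,S)$ we assign $\widehat y$, where $y=(z_p,x_p,w_{p,S})$. Whatever the numbers $w_{p,S}$ are, flags at the same point are orthogonal, and $(p,S)$ is orthogonal to $u_q$ exactly when $q=p$. Choose independent generic constants $c_S$. For a line $\ell$ of slope $\sigma$, put
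\[
w_{p,\ell}=\sigma^2z_p+c_\ell.
\]
Since $Q(1,\sigma,\sigma^2)=0$, the flags of $\ell$ are pairwise orthogonal by \eqref{eq:hat}. For a triangle $T=(p,q,r)$, let $\sigma\ne\tau$ be the slopes of $pq$ and $pr$, and put
\[
w_{p,T}=c_T,\qquad w_{q,T}=c_T+\sigma^2(z_q-z_p),\qquad w_{r,T}=c_T+\tau^2(z_r-z_p).
\]
Then $(p,T)$ is orthogonal to the other two flags of $T$, and the product of those two is
\[
(z_q-z_p)(z_r-z_p)(\sigma-\tau)^2\ne0.
\]
If $p\ne q$ and $S\ne S'$, the product of $(p,S)$ and $(q,S')$ is a nonconstant affine function of $c_S-c_{S'}$, so it is nonzero. We have represented all vertices outside the frames. The monomial $\mu_R$ is the cross-ratio of the four $z$-coordinates, which is $\crr(R)$.

Now let $d\ge4$. The vectors constructed so far lie in a nondegenerate space of dimension five, so each principal clique $C$ spans a totally isotropic space $L_C$ of dimension two. The space $L_C^\perp/L_C$ is nondegenerate of dimension $d-2$. As $k$ is algebraically closed, it has a basis with any prescribed nonsingular symmetric Gram matrix. Choose a basis with the zero pattern of the frame, and lift its members generically to $L_C^\perp$. The lifts are null, are orthogonal to $C$, and have the required products with each other.

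It remains to see that there are no further orthogonalities. By Definition~\ref{defn:graph}, every point or flag outside $C$ is non-adjacent to some vertex of $C$. Its vector is therefore not orthogonal to $L_C$, nor to a generic lift. For the same reason, $L_C$ and $L_{C'}$ are not orthogonal when $C\ne C'$. So generic lifts belonging to different frames are not orthogonal either.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be the flag graph of the system in Lemma~\ref{lem:staudt}, and let $\mu=(\mu_{R_i}/\mu_{R_i'})_i$. By \eqref{eq:hat} and Lemma~\ref{lem:conformal}, the values of $\mu$ on $N_G^d$ are its values on null representations. Lemmas~\ref{lem:staudt}, \ref{lem:down} and~\ref{lem:up} give (1). Since $G$ is twin-free, Lemma~\ref{lem:ray} gives (2).

Applying (1) over $K$ gives $\trop(X)=M\trop(N_G^d)$. For (3) it is therefore enough to show that $\trop(N_G^d)$ is the projection of $\trop(\cm_n^d)\cap D_G(c)$ to the non-edge coordinates. Given a $K$-point of $N_G^d$, perturb its configuration as in Lemma~\ref{lem:ray}, with a high power of $t$ in place of $t$. The valuations of the non-edges are unchanged, and those of the edges become finite and arbitrarily negative. This gives one inclusion.

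For the other, let $g$ belong to a tropical basis of $N_G^d$. Multiplying $g$ by a monomial or raising it to a power does not change its condition in Theorem~\ref{thm:basis}. By the Nullstellensatz, we may thus assume that $g$ is a polynomial in the non-edge coordinates with
\[
g=\sum_{ij\in E(G)}s_{ij}h_{ij}\quad\text{on }\cm_n^d
\]
for some polynomials $h_{ij}$ over $k$. Let $b$ bound the degrees of all these polynomials, and let $c>2b$. Consider a $K$-point of $\cm_n^d$ with valuation $\delta\in D_G(c)$, and let $a$ be the largest $|\delta_{lm}|$ over the non-edges. Every term of $g$ has valuation at least $-ba$, while the right side has valuation less than $-ca+ba\le-ba$. So the largest valuation of a term of $g$ occurs at least twice. Hence $\delta$ projects into $\trop(N_G^d)$.
\end{proof}

\begin{cor}\label{cor:main}
Fix $d\ge3$.
\begin{enumerate}
\item Over $\cc$, the variety $\cm_n^d$ is not factorable for any sufficiently large $n$.
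\item Deciding whether integer polynomials have a common complex zero reduces in polynomial time to deciding whether a vector with entries in $\{0,-1\}$ lies in $\trop(\cm_n^d)$ over $\cc$. In particular, the latter problem is NP-hard.
\item For every odd prime $p$ there is a vector that lies in $\trop(\cm_n^d)$ exactly when $k$ has characteristic $p$, and another that does so exactly when $k$ does not.
\item For every $r$ there is a vector outside $\trop(\cm_n^d)$, over $\cc$, whose restriction to every set of $r$ points lies in $\trop(\cm_r^d)$. So for large $n$, polynomials involving at most $r$ points each cannot form a tropical basis. This applies in particular to the minors that define $\cm_n^d$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), apply Theorem~\ref{thm:main} to the elliptic curve $x_2^2=x_1^3+1$. A morphism from an open subset of a linear space to this curve is constant. If $\cm_n^d$ were factorable, Proposition~\ref{prop:strata} would make $\mu(N_G^d)=X$ finite, a contradiction. A factorization for more points would project to one for $n$ points.

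For (2), write each variable as a difference of two nonzero variables and use Theorem~\ref{thm:main}(2). The equations $x_i^2=1$ and $\sum a_ix_i=0$ encode the NP-hard partition problem. For (3), use the equations $px_1=0$ and $px_1=1$.

For (4), there are finitely many graphs on $r$ vertices, and for each it is a first-order statement about $k$ that distinct points give a point of its null stratum. By the Lefschetz principle, these statements have the same truth values over $\cc$ and in characteristic $p$ for all large primes $p$. Take such a $p$, and the graph $G$ of the equation $px_1=0$, adding unused variables if needed so that $n\ge r$. Over $\cc$, we have $-\one_G\notin\trop(\cm_n^d)$. In characteristic $p$, distinct points give a point of $N_G^d$. So every induced subgraph on $r$ vertices arises from distinct points in characteristic $p$, and hence over $\cc$. Lemma~\ref{lem:ray} finishes the proof.
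\end{proof}

\section{A tropical test for rigidity in dimension 3}\label{sec:rigid}

To prove that a graph is independent, it suffices to find $K$-points whose valuations on its edges fill an open set, since no nonzero polynomial can then satisfy the condition in Theorem~\ref{thm:basis}. This is the principle behind \cite{BK,Dr,Yu}, and it needs only part of the tropical variety. In this section $k$ may have any characteristic, and $\cm_n^3$ is the Zariski closure of the squared distance vectors for $Q(z,w,x)=zw+x^2$.

Let $H$ be a graph on $[n]$ and let $T_1,T_2$ be rooted trees on leaf set $[n]$. The \emph{restricted clade graph} $G^H_{T_1,T_2}$ of \cite{BK} is the bipartite multigraph whose vertices are the clades of $T_1$ and those of $T_2$. For each $ij\in E(H)$, it has an edge joining the smallest clades of the two trees that contain $i$ and $j$. Given weights $\delta$, call an edge of $H$ \emph{forced} if every cycle through it contains an edge of strictly larger weight. The forced edges are those lying in every minimum spanning forest.

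\begin{thm}\label{thm:test}
Let $\alpha,\beta$ be ultrametrics with topologies $T_1,T_2$, and let $F$ be a set of edges of $H$ that are forced for $\delta=\alpha+\beta$. If $G^{H\setminus F}_{T_1,T_2}$ is a forest, then $H$ is independent in $\cm_n^3$ over every $k$.
\end{thm}
\begin{proof}
For $a\in F$, let $S_a$ be the component of one endpoint of $a$ in the graph formed by the edges $b\ne a$ of $H$ with $\delta_b\le\delta_a$. Since $a$ is forced, it leaves $S_a$. Every other edge $b$ of $H$ leaving $S_a$ has $\delta_b>\delta_a$. Choose $\gamma_a$ larger than $\delta_a$ and smaller than all these $\delta_b$.

Choose $z,w\in K^n$ with $\val(z_i-z_j)=\alpha_{ij}$ and $\val(w_i-w_j)=\beta_{ij}$, and put
\[
x_i=\sum_{a\in F:\ i\in S_a}t^{-\gamma_a/2}.
\]
For an edge $b=ij$ of $H$, the difference $x_i-x_j$ has one term for each $a\in F$ such that $b$ leaves $S_a$, and $\gamma_a<\delta_b$ unless $a=b$. Therefore $s_b=(z_i-z_j)(w_i-w_j)+(x_i-x_j)^2$ has valuation $\gamma_b$ if $b\in F$, and valuation $\delta_b$ otherwise.

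All the inequalities used are strict, so the numbers $\gamma_a$ and the weights of the internal nodes of $T_1$ and $T_2$ can vary independently in an open set. The map from these weights to $(\delta_b)_{b\in E(H)\setminus F}$ is given by the incidence matrix of $G^{H\setminus F}_{T_1,T_2}$. It is surjective because this graph is a forest. Thus the valuations on $E(H)$ fill an open set.
\end{proof}

\begin{ex}
For $i<j$, let $\alpha_{ij}=j$ and $\beta_{ij}=-i$. Then $\delta_{ij}=j-i$, so every edge $\{i,i+1\}$ is forced. Let $F$ consist of those edges of $H$ that have this form with $2\le i\le n-2$. The restricted clade graph joins a left copy of $i$ to a right copy of $j$ for each remaining edge $ij$. For the octahedron with opposite pairs $14$, $25$ and $36$, the remaining edges are
\[
12,\ 13,\ 15,\ 16,\ 24,\ 26,\ 35,\ 46,\ 56.
\]
They form a tree in the clade graph, which certifies that the octahedron is generically rigid in $\rr^3$.
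\end{ex}

In the plane, every minimally rigid graph has a certificate of this kind with $F=\emptyset$ \cite[Proposition 4.1]{BK}. In three dimensions the test is not complete, and no enlargement of it that is valid over all fields can be complete.

\begin{prop}\label{prop:K44}
The graph $K_{4,6}$ is minimally generically rigid in $\rr^3$. No cone contained in $\trop(\cm_{10}^3)$ in characteristic two has a full-dimensional projection to its edges.
\end{prop}
\begin{proof}
The first statement is due to Bolker and Roth \cite{BR}. For the second, it suffices to show that $K_{4,4}$ is dependent in characteristic two. There we have
\[
s_{ij}=a_i+a_j+z_iw_j+z_jw_i,\qquad\text{where } a_i=z_iw_i+x_i^2.
\]
Take the parts to be $\{1,2,3,4\}$ and $\{5,6,7,8\}$. For $1\le i\le3$ and $5\le j\le7$,
\[
s_{ij}+s_{i8}+s_{4j}+s_{48}=(z_i+z_4)(w_j+w_8)+(w_i+w_4)(z_j+z_8).
\]
The resulting $3\times3$ matrix has rank at most two. Its determinant is a nonzero polynomial in the edges of $K_{4,4}$ that vanishes on the Cayley-Menger variety.
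\end{proof}

\end{document}
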